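# A short proof of the dichotomy for unit-length rectangular drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alegría, Da Lozzo, Di Battista, Frati, Grosso and Patrignani proved that it is NP-complete to decide whether a biconnected graph has a unit-length drawing with rectangular inner faces. They also proved that the problem is solvable in cubic time if the outer face must be a rectangle too. We give short, self-contained proofs of both statements. Our reduction is specified by two words over three letters and produces outerplanar graphs. Our algorithm reads the drawing off the graph distances to two corners. One further lemma improves the running time from cubic to linear.

## 1. Introduction

A *grid drawing* of a graph is an injective map from its vertices to ℤ² that places adjacent vertices at distance 1. Edges are drawn as segments, so a grid drawing is automatically planar. It is *inner-rectangular* if the boundary of every bounded face is a rectangle. It is *rectangular* if the same also holds for the outer face. These are the unit-length inner-rectangular and rectangular drawings of [1].

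A *prescribed embedding* is a planar rotation system, with or without a choice of outer face, that the drawing must respect. We write n for the number of vertices, d for graph distance, and |P| for the number of edges of a path or cycle P.

**Theorem.** Both statements hold with and without a prescribed embedding.

**(A)** Deciding whether a graph has an inner-rectangular grid drawing is NP-complete, even for biconnected outerplanar graphs whose inner faces have size 4 or 6.

**(B)** Deciding whether a graph has a rectangular grid drawing, and finding one if it exists, takes O(n) time.

### Previous results

The dichotomy is due to Alegría et al. [1]. They prove (A) without outerplanarity. They prove (B) with running time O(n³), and obtain O(n) in special cases. I know of no other proof.

Their reduction starts from a rectilinear layout of a planar monotone 3-SAT instance. It uses variable, transmission and clause gadgets, built from rigid frames and three kinds of movable components. Their algorithm guesses the outer rectangle and fills it in face by face. When the embedding is not prescribed, it relies on a structural analysis of SPQR-trees.

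Recognizing graphs with a grid drawing is NP-complete already for trees [3, 6], but those results concern a free embedding and do not give (A). Angelini et al. [2] study a variant of (B) in which crossings are allowed.

### What is new

* The reduction (Section 2) needs no planar formula, no layout and no transmission gadgets. It is checked by explicit coordinates, and it also gives hardness for outerplanar graphs.
* The cubic bound (Section 3) follows from one formula for the coordinates. The same argument covers free and prescribed embeddings, and no graph decomposition is used.
* The linear bound (Section 4) holds for all graphs. For unit-length drawings, this answers the question in [1] about faster algorithms for subdivisions of triconnected graphs.

Sections 2 and 3 alone prove the dichotomy. Section 5 also reproves, in a few lines, the linear-time algorithm of [1] for a prescribed drawing of the outer face. The separate result of [1] on drawings with arbitrary edge lengths is not considered here.

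### Borrowed ideas

From [1] I take the use of rigid 4-faces and flexible 6-faces, and the observation that such faces force the embedding. The layout with one crowded row per clause follows the logic engine of Bhatt and Cosmadakis [3] and Eades and Whitesides [4]. For complete grids, it is a standard fact about metric dimension that the distances to two corners determine a vertex [8]. Section 4 uses the classical fact that an induced non-separating cycle is a face in every planar embedding [10].

## 2. Hardness

Membership in NP is clear: guess the coordinates.

We reduce from Monotone SAT [5], in which every clause has only positive or only negative literals. (SAT reduces to it by replacing each literal ¬X with a new variable Y and adding the clauses X ∨ Y and ¬X ∨ ¬Y.)

Let the variables be X₁, …, Xₚ and the clauses C₁, …, Cₘ, **with the positive clauses first**. Let σᵢⱼ be 1 if Cⱼ contains Xᵢ, −1 if it contains ¬Xᵢ, and 0 otherwise.

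The graph consists of 2p strands growing upward in a rigid room. Each strand carries one wide bar for each clause. The 2p bars of a clause do not fit side by side, so one of them must pass above or below its neighbour. This will be possible only at a true literal.

### The graph G

**The frame.** The *room* is the rectangle

$$R=[5,\,12p+4]\times[0,\,8m+7].$$

Take the ring of unit lattice squares surrounding R and omit the square [5,6] × [−1,0]. The vertices and edges of the remaining squares form the *frame*. Every lattice point on the boundary of R is a vertex of the frame.

**The pieces.** There are three kinds of pieces. Each has an *entry* edge and an *exit* edge, both called *rungs*.

* **S**, a square, is a 4-cycle whose rungs are opposite edges.
* **H**, a hexagon, is a 6-cycle whose rungs are opposite edges.
* **B**, a bar, is a horizontal row of five squares. Its rungs are the bottom and top edges of the middle square.

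A word in these letters describes a *strand*. The pieces are stacked from bottom to top, and each exit edge is identified with the next entry edge, left end to left end.

**The strands.** Define the *link* L and, for σ ∈ {−1,0,1}, the eight-letter *block* T(σ) by

$$L=SHSH,\qquad T(\sigma)=L\,S^{2+\sigma}\,B\,S^{1-\sigma}.$$

For i = 1, …, p take

$$\text{strand } 2i-1:\quad S^5\,T(0)^m\,S,$$

$$\text{strand } 2i:\quad L\,T(\sigma_{i1})\cdots T(\sigma_{im}).$$

Identify the first rung of strand k with the frame edge from (6k,0) to (6k+1,0). This completes G. It has O(pm) vertices and can be built in polynomial time.

### The drawings of G

The graph G grows from one 4-cycle by repeatedly gluing a new 4-cycle or 6-cycle along a single outer edge. So G is biconnected, and it has an outerplanar embedding 𝓔 whose bounded faces are these cycles. None of them has a chord. If an embedding is to be prescribed, we prescribe 𝓔.

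In a grid drawing, a 4-cycle bounds a unit square and a 6-cycle bounds a 1 × 2 rectangle. Neither has a lattice point in its interior. Hence every glued cycle bounds a face, and by Euler's formula there are no other bounded faces. Two glued cycles that share an edge lie on opposite sides of it, so the orientation of one cycle determines the orientations of all. Therefore:

> Every grid drawing of G is inner-rectangular and, up to reflection, has the embedding 𝓔.

It thus suffices to show that G has a grid drawing if and only if the formula is satisfiable.

Given an edge and a side of it, there is only one way to place a square. So we may assume that the frame is drawn as it was defined. By induction along a strand, every rung is horizontal and every piece lies above its entry edge. For S and B, the exit edge is the entry edge translated by (0,1). For H there are exactly three possibilities, shown here with the rungs doubled and the translations underneath.

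```
                 o===o
                 |   |
 o===o---o       o   o       o---o===o
 |       |       |   |       |       |
 o---o===o       o===o       o===o---o

  (-1,1)         (0,2)         (1,1)
   lying        standing       lying
```

Thus every piece has height 1, except that a standing hexagon has height 2.

### From a drawing to an assignment

The first square of each strand has its top edge in the interior of R. All lattice points on the boundary of R are occupied, so the rest of the strand stays in the interior. In particular, each strand has height at most 8m+6.

An odd strand has 8m+6 pieces and an even strand has 8m+4. So no hexagon stands in an odd strand, and at most two stand in an even strand.

Let rᵢⱼ ∈ {0,1,2} be the number of standing hexagons below the j-th bar of strand 2i. It is nondecreasing in j. Counting letters shows that the bottom of the j-th bar has height

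$$8j+3\ \text{ in an odd strand},\qquad 8j+3+\delta_{ij}\ \text{ in strand } 2i,\tag{1}$$

where δᵢⱼ = σᵢⱼ + rᵢⱼ − 1 ∈ [−2,2].

**Claim.** For every j there is an i with |δᵢⱼ| = 2.

*Proof.* Suppose not. By (1), the j-th bars of any two consecutive strands then meet a common horizontal lattice line.

In each strand, join the midpoints of successive rungs by segments. The resulting curve runs strictly upward through the faces of that strand. These curves are disjoint, so they keep their left-to-right order. Hence the j-th bar of strand k lies entirely to the left of the j-th bar of strand k+1.

Each bar uses six integer x-coordinates, so together the j-th bars use 12p distinct ones. But the interior of R offers only the 12p−2 values 6, …, 12p+3. ∎

The equality |δᵢⱼ| = 2 means that (σᵢⱼ, rᵢⱼ) is (1,2) or (−1,0). Set Xᵢ to true exactly when rᵢⱼ = 2 for some positive clause Cⱼ.

By the claim, every positive clause contains a true variable. Also by the claim, every negative clause Cⱼ contains a literal ¬Xᵢ with rᵢⱼ = 0. The positive clauses come first and rᵢⱼ is nondecreasing in j, so this Xᵢ is false. The formula is satisfied.

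### From an assignment to a drawing

Take a satisfying assignment. For each clause Cⱼ, let i(j) be the index of a variable that satisfies it. A rung of strand k has *offset* e if its left end has x-coordinate 6k+e. The offset of a bar is that of its rungs. Place the hexagons as follows.

* In the initial link of strand 2i, both hexagons stand if Xᵢ is true. Otherwise both lie, moving to offset 1 and back to offset 0.
* In the j-th block of strand k, both hexagons lie. The first moves from offset 0 or 2 to offset 1. The second moves to offset 2 if k < 2i(j), and to offset 0 otherwise.

Then (1) holds, with rᵢⱼ = 2 if Xᵢ is true and rᵢⱼ = 0 if it is false. In particular, |δᵢⱼ| = 2 for i = i(j). The pieces of strand k lie within the following ranges.

| Piece | x-range |
|---|---|
| S or H | [6k, 6k+3] |
| B at offset 2 | [6k, 6k+5] |
| B at offset 0 | [6k−2, 6k+3] |

All edges have unit length. It remains to check that no two vertices coincide.

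*Within a strand.* Nonconsecutive pieces have disjoint y-ranges. Of two consecutive pieces at least one is an S, so they meet only in their common rung.

*Between strands.* By the table, only two bars could meet. By (1), the j-th bars lie in 8j+1 ≤ y ≤ 8j+6, so bars of different clauses are disjoint. The j-th bars have pairwise disjoint x-ranges, except for those of strands 2i(j)−1 and 2i(j). These two bars have height 1 and their bottoms differ in height by 2, so they are disjoint too.

*With the frame.* All bars of strand 1 have offset 2, and all bars of strand 2p have offset 0. So, apart from their first rungs, the strands have all their vertices in [6, 12p+3] × [1, 8m+6]. This set lies in the interior of R.

We have obtained a grid drawing of G. This proves (A). ∎

## 3. Two corners determine a rectangular drawing

A graph with a rectangular grid drawing has maximum degree at most 4. It is also biconnected, since every face is bounded by a cycle. We reject all other inputs in linear time.

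Consider a rectangular grid drawing with outer rectangle [0,w] × [0,h]. The word *corner* will always mean a corner of this rectangle. Name three of the corners a = (0,0), b = (w,0) and c = (w,h).

Call a path *rising* if each step goes right or up. Every edge changes x+y by exactly 1, so rising paths are shortest paths.

**Lemma 1.** Every vertex v lies on a rising path from a to c, and

$$x(v)=\frac{d(a,v)-d(b,v)+d(a,b)}{2},\qquad y(v)=\frac{d(a,v)+d(b,v)-d(a,b)}{2}.\tag{2}$$

*Proof.* Suppose a vertex has no edge going left and no edge going down. Then it has an angle of at least 270°. Bounded faces are convex, so this angle belongs to the outer face, and the vertex is a.

Hence from any vertex v we can step left or down until we reach a. Symmetrically, we can step right or up until we reach c. This gives the rising path, and it shows that

$$d(a,v)=x(v)+y(v).$$

Applying this to the mirror image gives d(b,v) = w − x(v) + y(v). Since d(a,b) = w, formula (2) follows. ∎

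For any two vertices a and b of the input graph, define the following procedure.

**Test(a,b).**

1. Compute the coordinates (2) by two breadth-first searches. They lie in [0,n].
2. Check that they are integers, that the points are distinct (by radix sort), and that all edges have length 1.
3. The result is now a grid drawing, hence planar. Trace its faces and check that each is bounded by a rectangle.
4. If an embedding is prescribed, check that the drawing or its mirror image respects it.

The test takes O(n) time and accepts only valid drawings. By Lemma 1, every valid drawing is found, up to congruence, when a and b are two consecutive corners of it.

Trying all pairs therefore solves the problem in **O(n³) time, with or without a prescribed embedding**. Together with Section 2, this proves the dichotomy of [1].

## 4. Linear time

We now find a set of at most 32 vertices that contains the corners of every rectangular grid drawing.

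A cycle has a rectangular grid drawing exactly when its length is even, and then a rectangle of height 1 will do. So assume that the input graph G is biconnected and is not a cycle.

A *branch vertex* is a vertex of degree at least 3. A *chain* is a path between two branch vertices whose inner vertices have degree 2. The chains partition the edges. A cycle that contains one edge of a chain contains the whole chain.

Compute an arbitrary planar embedding 𝓔 of G, or reject G as nonplanar, in linear time [7]. This embedding need not be that of any rectangular drawing. Call a chain P *long* if it lies on a face of 𝓔 of length at most 2|P|.

**Lemma 2.** In every rectangular grid drawing of G:

1. A chain is long if and only if it contains a corner.
2. If a chain P contains a corner a, then some long chain has an end r such that a is the unique vertex of P farthest from r.

*Proof.* Corners have degree 2. At any other vertex of degree 2 the two edges are collinear, since only corners have an angle of 270°.

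So a chain P with no corner is drawn straight, and every other path between its ends is strictly longer. Every cycle containing P then has length greater than 2|P|. Hence P is not long.

Now let P contain a corner. By symmetry, assume that it is a = (0,0). Let [0,s] × [0,t] be the bounded face at a, and let Z be its boundary cycle. The path from (0,t) through a to (s,0) has this face on one side and the outer face on the other, so its inner vertices have degree 2. Therefore

$$P\subseteq Z\qquad\text{and}\qquad |P|\ge s+t=|Z|/2.$$

The cycle Z has no chord, since a chord would cross its convex face. Every vertex off Z has x > s or y > t, so its rising path to c avoids Z. Hence G − V(Z) is connected. It follows that in 𝓔 all the rest of G lies on one side of Z, and the other side is a face. So P is long, which proves part 1.

For part 2, consider the vertex z = (s,t). Since s,t > 0, the only corner it could be is c, and that would force G = Z. So z is not a corner. As Z turns at z, it is a branch vertex.

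Follow a rising path from z to c, and let r be the last branch vertex on it. Then r is an end of the chain containing c, which is long by part 1. Every vertex v of Z has a rising path along Z to z, and from there to r. Therefore

$$d(v,r)=x(r)+y(r)-x(v)-y(v).$$

On P ⊆ Z, this is maximized only by v = a. ∎

**Proof of (B).** Find the long chains from the chain lengths and the face lengths of 𝓔. If there are more than four, reject, which is correct by Lemma 2(1).

Run a breadth-first search from each of the at most eight ends of long chains. For each such end r and each long chain P, select one vertex of P farthest from r. At most 32 vertices are selected. By Lemma 2, they include all corners of all rectangular grid drawings of G.

Run Test(a,b) on every pair of selected vertices. This takes O(n) time in total and finds every valid drawing up to congruence. ∎

## 5. A prescribed drawing of the outer face

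The same idea gives the remaining unit-length result of [1].

**Proposition.** Given a plane graph and a grid drawing of the boundary of its outer face, one can decide in O(n) time whether it extends to an embedding-preserving inner-rectangular grid drawing. The extension is unique if it exists.

*Proof.* Every component must touch the outer face, and the components can then be treated separately. So assume that the graph is connected. Let U be the set of outer vertices, and let φ be either x+y or x−y. We claim that every extension satisfies

$$\varphi(v)=\min_{u\in U}\bigl(\varphi(u)+d(u,v)\bigr).\tag{3}$$

(The right-hand side is McShane's extension formula [9].)

The inequality ≤ holds because each edge changes φ by exactly 1. Conversely, a vertex outside U has no angle greater than 180°, so it has a neighbour with smaller φ. Descending from v in this way until we reach U gives equality.

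The prescribed values φ(u) are integers in an interval of length at most n. So (3) can be evaluated in O(n) time, by a breadth-first search in which each u ∈ U is added as a source at level φ(u). The two choices of φ determine all coordinates. We then check, as in Section 3, whether they form the required drawing. ∎
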